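# Block-Spin Renormalization of the 3-D Ising Model: Analyticity at the Critical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo renormalization presupposes that the renormalized couplings depend analytically on the original ones, even at criticality. We prove this for one step of the Kadanoff transformation with $2^3$ blocks and parameter $1/3\le\omega\le1/2$, applied to three-dimensional Ising models with first, second and third neighbor interactions. The domain is explicit. It contains an open part of the critical surface, as well as the Hamiltonian and the value $\omega=0.4$ used by Blöte, Heringa, Hoogland, Meyer and Smit. The renormalized interaction decays exponentially, and the couplings and all their derivatives converge exponentially with the system size. The proof needs no computer.

PACS numbers: 05.50.+q, 64.60.Ak, 75.10.Hk

The Monte Carlo renormalization group (MCRG) [1] obtains critical exponents from the derivatives of a block-spin transformation, and therefore requires that these derivatives exist in the infinite system. Blöte et al. [2] examined this requirement for the three-dimensional Ising model. Their simulations showed no divergences unless the blocking parameter $\omega$ was small, but they argued that weaker singularities might remain. To reduce such effects they chose $\omega=0.4$ and the first, second and third neighbor couplings

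$$K^*=(K_{nn},K_{2n},K_{3n})=(0.1114448,\ 0.0332520,\ 0.0140925),\tag{1}$$

and found $y_H=2.481(1)$ and $y_T=1.585(3)$. These numbers have been superseded by the conformal bootstrap [3], and we do not improve on them. In this letter we settle the analyticity question for their transformation at their Hamiltonian, for singularities of any strength.

Analyticity cannot be taken for granted [4]. At low temperatures the Kadanoff transformation does not even produce a Hamiltonian [5]. Haller and Kennedy [6] showed that the renormalized Hamiltonian exists if the original spins, with the block spins held fixed, have uniformly exponentially decaying correlations. They verified this condition near the critical point in two examples, both two-dimensional. Yin [7] derived the existence of first derivatives from the same condition, and related results hold under strong mixing hypotheses [8]. A recent paper [9] still describes the general situation at criticality as open. We know of no published proof for a transformation used in three-dimensional MCRG.

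We use the notation of Ref. [2]. Spins $s_i=\pm1$ occupy a periodic simple cubic lattice of even size $L$, and ${\cal H}=-\sum_\alpha K_\alpha S_\alpha$. Here $S_0=L^3$ and $K_1$ is the magnetic field. The other $S_\alpha$ are the three pair sums and any fixed finite set of further finite-range lattice sums, even or odd. With $\sigma_b$ the sum of the eight spins in block $b$, the transformation is

$$e^{F_L(S';K)}\equiv e^{-{\cal H}'(S')}=\sum_S e^{-{\cal H}(S)}\prod_b\frac{\exp(\omega s_b'\sigma_b)}{2\cosh\omega\sigma_b}.\tag{2}$$

The renormalized couplings $K'_\alpha$ are the coefficients of $F_L$ in products of block spins, with $K_0'$ taken per block. MCRG estimates $T_{\alpha\beta}=\partial K_\alpha'/\partial K_\beta$ by truncating the equations

$$\sum_\gamma\langle\langle S'_\alpha S'_\gamma\rangle\rangle\,T_{\gamma\beta}=\langle\langle S'_\alpha S_\beta\rangle\rangle ,\tag{3}$$

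where double brackets denote connected correlations.

Let $t_1,t_2,t_3\ge0$ be the hyperbolic tangents of $K_{nn},K_{2n},K_{3n}$. Let $\cal D$ be the set of real couplings with arbitrary $K_0$ and $K_1$, vanishing further couplings, and

$$4(t_1+t_2)\le0.64,\qquad 6t_1+12t_2+8t_3\le1.3,\tag{4}$$

$$4t_3\le t_1,\qquad 4t_2\le t_1+4t_3 .\tag{5}$$

We write $Q_R$ for the cube of $(2R+1)^3$ blocks around the origin, and $\theta_b$ for the translation that takes block $b$ to the origin.

**Theorem.** *Let $\bar K\in\cal D$ and $1/3\le\omega\le1/2$. There are constants $\delta,m,C>0$ such that the following holds for all complex $K$ with $|K-\bar K|\equiv\max_\alpha|K_\alpha-\bar K_\alpha|<\delta$, all $S'$, and all sufficiently large even $L$.*

*(a) The sum in Eq. (2) does not vanish, so that $F_L$ is holomorphic in $K$.*

*(b) There are holomorphic functions $\psi_R(S';K)$, independent of $L$ and depending only on the block spins in $Q_R$, such that $|\psi_{R+1}-\psi_R|\le Ce^{-mR}$ and*

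$$\Big|F_L(S';K)-\sum_b\psi_R(\theta_bS';K)\Big|\le CL^3e^{-mR}\qquad(R\le L/8).\tag{6}$$

*(c) Each $K'_\alpha$, including $K_0'$, converges to a holomorphic function of $K$ as $L\to\infty$. It does so with error $O(e^{-mL})$, and so do its derivatives of every order. The limiting coupling of a set $X$ of block spins is at most $Ce^{-m\,{\rm diam}X}$ in modulus.*

*The domain $\cal D$ contains $\lambda K^*$ for $0\le\lambda\le1.1$, and the critical point on this ray satisfies $\lambda_c<1.1$. The same is true of all sufficiently nearby rays.*

**First we locate the critical point**, without relying on the numerical estimate $\lambda_c\approx1$. At $1.1K^*$ the left sides of Eq. (4) are below $0.637$ and $1.299$, because $\tanh x\le x$. Eq. (5) follows on the whole segment from $0.99x\le\tanh x\le x$ for $0\le x\le0.17$.

Put $z_a=\cos k_a$. The coupling across a plane between two lattice layers has Fourier transform $K_{nn}+2K_{2n}(z_2+z_3)+4K_{3n}z_2z_3$. This is positive at $K^*$, so the model is reflection positive. The infrared bound [10] then gives long-range order in zero field whenever

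$$I\equiv\int\frac{d^3k}{(2\pi)^3}\frac1{D(k)}<1,\qquad D(k)=\sum_jK_{0j}(1-\cos k\cdot j),$$

where $K_{ij}$ is the pair coupling of sites $i$ and $j$. We split $D$ into three nonnegative terms:

$$D=64K_{3n}\Big[1-\prod_a\cos^2\frac{k_a}2\Big]+2(K_{nn}-4K_{3n})\Big[3-\sum_az_a\Big]+4(K_{2n}-2K_{3n})\Big[3-\sum_{a<a'}z_az_{a'}\Big].$$

The averages of the reciprocals of the three brackets are Watson's integrals [11]. For the first bracket, expand in a geometric series and compare with $1/(1-z_1z_2z_3)$. The three values are below $1.393204$, $0.505463$ and $0.448221$.

By the Cauchy–Schwarz inequality, $1/I$ is the minimum of the average of $Df^2$ over functions $f$ of average one. It is therefore superadditive in $D$. At $K^*$ this gives

$$1/I>0.6473+0.2179+0.0452=0.9104 ,$$

so that $\lambda_c<1.099$. All these inequalities are strict and persist on nearby rays.

**Second, we derive a criterion for a spectral gap.** Fix $S'$, let the spins in an arbitrary set $V$ be free, and freeze the others in any way. The summand of Eq. (2) then defines the *constrained* distribution $\mu$, with averages $\langle\cdot\rangle$. We take $K$ real for now. Constants below never depend on $L$, $S'$, $V$ or the frozen spins. They are also uniform over any compact part of $\cal D$.

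Let $S^i$ be $S$ with spin $i$ reversed, and let $D_if=\frac12[f(s_i=+)-f(s_i=-)]$. Choose positive weights $a_i(S)$ that do not depend on $s_i$, and define

$$c_i=a_i\sqrt{\mu(S^i)/\mu(S)},\qquad{\cal L}f=-\sum_{i\in V}s_iv_i,\qquad v_i=c_iD_if .$$

The operator $\cal L$ generates spin flips at rates $c_i/2$. Since $\mu c_i$ does not depend on $s_i$, this dynamics satisfies detailed balance, and

$${\cal E}(f,g)\equiv-\langle f{\cal L}g\rangle=\sum_i\langle c_i\,D_if\,D_ig\rangle .$$

With all other spins fixed, two free spins have weight proportional to $\exp(J_{ij}s_is_j+hs_i+h's_j)$. Hence $\sqrt{\mu(S^i)\mu(S^j)}$ is proportional to $\exp(-J_{ij}s_is_j)$: the fields drop out. For any $\gamma_{ij}=\gamma_{ji}\ge0$ that does not depend on $s_i$ or $s_j$, put

$$W_{ij}=\gamma_{ij}\,\frac{\exp(J_{ij}s_is_j)}{a_ia_j}.\tag{7}$$

Then $\mu c_ic_jW_{ij}$ is nonnegative and independent of $s_i$ and $s_j$. Moreover

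$$\sum_{s_i,s_j}s_is_j\,D_if\,D_jf=4(D_iD_jf)^2 ,$$

so $\langle s_is_jW_{ij}v_iv_j\rangle\ge0$. Subtracting these terms from $\langle({\cal L}f)^2\rangle=\sum_{i,j}\langle s_is_jv_iv_j\rangle$ gives

$$\langle({\cal L}f)^2\rangle\ge\Big\langle\sum_{i,j\in V}M_{ij}v_iv_j\Big\rangle,\qquad M_{ii}=1,\quad M_{ij}=s_is_j(1-W_{ij}).\tag{8}$$

Suppose that the matrix $M$ satisfies $M\ge\epsilon>0$ in every configuration. The right side is then at least $\epsilon c_{\min}{\cal E}(f,f)$, where $c_{\min}$ is the smallest value of the $c_i$. Applying this to an eigenfunction shows that the gap of $-\cal L$ is at least $\epsilon c_{\min}$.

Eq. (8) is an instance of the Bochner method of Boudou, Caputo, Dai Pra and Posta [12]. Square-root rates were used in curvature estimates in Ref. [13], and a related two-spin inequality that retains the signs of the couplings appears in Ref. [14]. The work specific to our problem lies in the choice of $a_i$ and $\gamma_{ij}$.

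**Third, we make $M$ positive definite on $\cal D$.** It suffices to treat the full lattice, since freezing spins selects a principal submatrix. The block spins enter only as fields, so they do not appear in $M$.

We let $a_i=a(n)$ depend only on the number $n$ of plus spins among the other seven spins of its block. Write $t_{ij}=\tanh K_{ij}$, with $t_{ii}=0$. For sites in different blocks, $J_{ij}=K_{ij}$, and we take $\gamma_{ij}=a_ia_j/\cosh K_{ij}$. This gives $M_{ij}=-t_{ij}$.

To bound the matrix ${\bf t}=(t_{ij})$, let $X_a$ exchange each site with its neighbor along axis $a$ inside the block. Let $Y_a$ exchange it with its other neighbor along that axis. Then ${\bf t}=P(X_1+Y_1,X_2+Y_2,X_3+Y_3)$, where

$$P(x_1,x_2,x_3)=t_1\sum_ax_a+t_2\sum_{a<a'}x_ax_{a'}+t_3x_1x_2x_3 .$$

By Eq. (5), each $\partial P/\partial x_a$ is nonnegative on $[-2,2]^3$. Operators belonging to different axes commute, and $Y_a\le1$. Replacing the $Y_a$ by $1$, one at a time, therefore gives

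$${\bf t}\le P(X_1+1,X_2+1,X_3+1).$$

The right side acts within blocks. Its eigenvalue is $P(2,2,2)\le1.3$ on vectors that are constant in a block, and at most $P(0,2,2)\le0.64$ on their orthogonal complement.

Put $\Delta=(1.3-0.64)/8=0.0825$. It follows that $M$ is bounded below by the direct sum, over the blocks, of the $8\times8$ matrices

$$N_{ii}=\zeta\equiv1-0.64-\Delta=0.2775,\qquad N_{ij}=M_{ij}+t_{ij}-\Delta .\tag{9}$$

Now take two sites in one block, and let $q$ be the sum of the other six spins. The denominator in Eq. (2) gives

$$J_{ij}=K_{ij}-\tfrac14\ln E_q,\qquad E_q=E_{-q}=1+\frac{\sinh^22\omega}{\cosh^2q\omega}.$$

In terms of $y=\cosh^22\omega$, which lies in $[1.5,2.4]$,

$$E_0=y,\quad E_2=2-\frac1y,\quad E_4=1+\frac{y-1}{(2y-1)^2},\quad E_6=1+\frac{y-1}{y(4y-3)^2}.$$

Each of these is monotonic on that interval. We set $w_8=0.956$, $w_7=0.907$, $w_6=0.855$, and determine positive $w_2,\dots,w_5$ from $w_pw_{10-p}=1/E_{2p-10}$. The weights are defined by $a(0)=1$ and

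$$a(p-2)/a(p-1)=w_p\,E_{2p-10}^{1/2},\qquad p=2,\dots,8 .$$

Finally we fix $\gamma_{ij}$ by requiring that $W_{ij}=1-t_{ij}+A_{|q|}$ when $s_i\ne s_j$, with

$$A_6=0,\qquad A_4=0.03,\qquad A_2=0.0825,\qquad A_0=0.12 .$$

For $q=2p-10$, the product $a_ia_j$ equals $a(p-1)^2$, $a(p-1)a(p-2)$ and $a(p-2)^2$ in the states $++$, $+-$ and $--$. Eq. (7) then gives

$$W_{ij}(++)=e^{2K_{ij}}w_p\,W_{ij}(+-),\qquad W_{ij}(--)=e^{2K_{ij}}w_{10-p}\,W_{ij}(+-).$$

In the first case the block has $p$ plus spins, and in the second it has $10-p$ minus spins.

Thus $N$ has a simple structure. Divide the block into its two groups of equal spins, of sizes $p$ and $8-p$. All entries between the groups equal $A_{|2p-8|}-\Delta$. Within a group of size $p$, of either sign, the off-diagonal entries are

$$n(t)=1+t-\Delta-w_p\Big[1+t+A_{|2p-10|}\,\frac{1+t}{1-t}\Big],\qquad t=t_{ij}\in[0,0.16].\tag{10}$$

The function $n(t)$ is concave, so its minimum lies at an end point. Replacing $(1+t)/(1-t)$ by $1+2t$ gives a linear upper bound, which also needs evaluating only at the end points. Table I lists the resulting bounds $n_-\le n(t)\le n_+$.

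**Table I.** Bounds on the entries (10), rounded outward, and the constants $\nu_p$. For $p=5$ and $p=4$ the two rows enclose the range of $w_p$.

| $p$ | $A_{\lvert2p-10\rvert}$ | $w_p$ | $n_-$ | $n_+$ | test | $\nu_p$ |
|---|---|---|---|---|---|---|
| 8 | 0 | 0.956 | −0.0385 | −0.0314 | i | 0 |
| 7 | 0.03 | 0.907 | −0.0168 | −0.0105 | i | 0.176 |
| 6 | 0.0825 | 0.855 | −0.0118 | −0.0074 | i | 0.218 |
| 5 | 0.12 | 0.817 | −0.0057 | 0.0025 | i | 0 |
| 5 | 0.12 | 0.645 | 0.1951 | 0.2272 | ii | 0 |
| 4 | 0.0825 | 0.878 | −0.0411 | −0.0329 | i | 0.154 |
| 4 | 0.0825 | 0.738 | 0.1186 | 0.1411 | ii | 0.154 |
| 3 | 0.03 | 0.980 to 1.006 | −0.1312 | −0.0919 | i | 0 |
| 2 | 0 | 1.008 to 1.033 | −0.1208 | −0.0905 | i | 0.156 |
| 1 | – | – | – | – | i | 0.277 |

Let $N^{(p)}$ be the submatrix of a group of size $p$. We claim that

$$x^TN^{(p)}x>\frac{\nu_p}p\Big(\sum_ix_i\Big)^2\qquad(x\ne0).\tag{11}$$

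Each row of the table passes one of two tests.

(i) By Gershgorin's theorem, Eq. (11) holds if $0\le\nu_p<\zeta-(p-1)\max|n_\pm|$.

(ii) If $n_-\ge0$, write $N^{(p)}=(\zeta-n_-){\bf I}+n_-{\bf 1}{\bf 1}^T+G$. The entries of $G$ lie in $[0,n_+-n_-]$. Only pairs with $x_ix_j<0$ contribute negatively to $x^TGx$, so $x^TGx\ge-\frac p2(n_+-n_-)|x|^2$. Hence Eq. (11) holds if $\zeta-n_->\frac p2(n_+-n_-)$ and $\nu_p\le pn_-$.

Since $N^{(p)}$ is affine in $w_p$, Eq. (11) extends to all values between the two rows for $p=5$ and $p=4$.

A block of eight equal spins needs no further check. In the other cases, Eq. (11) makes $N$ positive definite provided that

$$\nu_p\nu_{8-p}\ge p(8-p)\,(A_{2p-8}-\Delta)^2 ,\qquad p=4,\dots,7.$$

For $p=5$ the right side is zero. For $p=7,6,4$ we have

$$0.176\times0.277>0.0487>7\times0.0825^2,$$

$$0.218\times0.156>0.0340>12\times0.0525^2,$$

$$0.154^2>0.0237>16\times0.0375^2 .$$

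The parameters range over a compact set, so $M\ge2\epsilon$ for some fixed $\epsilon>0$.

This bound is stable. Change $K$ by a real amount of size at most $\delta$, and keep $a_i$ and $\gamma_{ij}$ as they are. Then $J_{ij}$ and $M_{ij}$ change by $O(\delta)$, and only for pairs within the interaction range $r$. Thus $M\ge\epsilon$ for small $\delta$. The rates are bounded above and below, so the constrained models have a uniform gap.

**Fourth, we pass from the gap to analyticity.** These steps adapt standard arguments of Stroock and Zegarlinski and of Dobrushin and Shlosman [15]. Let $f$ and $g$ be bounded by one, with supports of bounded size a distance $d$ apart. For any time $\tau$,

$$\langle fg\rangle-\langle f\rangle\langle g\rangle=\big[\langle fe^{\tau{\cal L}}g\rangle-\langle f\rangle\langle g\rangle\big]+\int_0^\tau{\cal E}(f,e^{u{\cal L}}g)\,du .$$

The gap makes the bracket exponentially small in $\tau$. For bounded rates of finite range, the finite propagation estimate (Ref. [16], Theorem I.3.9) gives $|D_ie^{u{\cal L}}g|\le Ce^{\kappa u-d}$ on the support of $f$, for some constant $\kappa$. The choice $\tau=d/2\kappa$ yields

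$$|\langle fg\rangle-\langle f\rangle\langle g\rangle|\le Ce^{-md}.\tag{12}$$

In particular, the condition of Haller and Kennedy is satisfied.

Reversing one frozen spin multiplies $\mu$ by a local function that is bounded above and below. We apply Eq. (12) to each of the $O(R^2)$ frozen spins within distance $r$ of $Q_R$, and reduce $m$. For any $V\subset Q_R$ and any fixed local function $f$ at the origin, this gives

$$|\langle f\rangle_{V,\xi}-\langle f\rangle_{V,\xi'}|\le Ce^{-mR}\tag{13}$$

whenever the frozen configurations $\xi$ and $\xi'$ agree inside $Q_R$.

Now let $K$ be complex with $|K-\bar K|<\delta$, and mark quantities at $\bar K$ by a bar. Let $1/\eta=O(\ell^2)$ be the number of sites outside $Q_\ell$ and within distance $r$ of it, where $\ell$ is chosen below. We prove by induction on $|V|$ that every constrained partition function is nonzero, and that

$$|\mu(s_i=\pm)/\bar\mu(s_i=\pm)-1|\le\eta\qquad(i\in V).\tag{14}$$

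The case of empty $V$ is trivial. Otherwise take $i\in V$, center $Q_\ell$ on its block, and let $\Sigma$ be the part of $V$ in the surrounding shell. The partition functions $Z_\pm$ with $s_i$ frozen at $\pm1$ are nonzero by induction. Their ratio is

$$\rho\equiv Z_+/Z_-=\sum_\chi\mu_-(\chi)\rho(\chi).$$

Here $\mu_-(\chi)$ is the normalized weight of the configuration $\chi$ on $\Sigma$ given $s_i=-1$, and $\rho(\chi)$ is the same ratio with $\chi$ frozen.

The shell screens off the exterior, so $\rho(\chi)$ involves only the spins in $Q_\ell$. Hence $\rho(\chi)/\bar\rho(\chi)=1+O(\delta\ell^3)$ for small $\delta\ell^3$. Real single-spin probabilities are bounded away from zero, so Eq. (13) gives $\bar\rho(\chi)/\bar\rho=1+O(e^{-m\ell})$.

Next, $\mu_-(\chi)$ is a product of at most $1/\eta$ single-spin probabilities in smaller sets. By induction,

$$\sum_\chi|\mu_-(\chi)|\le(1+\eta)^{1/\eta}\le e .$$

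Since $\sum_\chi\mu_-(\chi)=1$, we obtain $|\rho/\bar\rho-1|\le C(e^{-m\ell}+\delta\ell^3)$. We choose first $\ell$ and then $\delta$ so that this is at most $\eta/4$. Then $Z=Z_-(1+\rho)\ne0$, and Eq. (14) follows from $\mu(s_i=-)=1/(1+\rho)$ and $\mu(s_i=+)=\rho/(1+\rho)$. This proves part (a).

The same product formula shows that averages of a fixed local function $f$ are uniformly bounded for complex $K$. Let $\Phi(K)$ be the difference between two such averages, for two sets of free spins that both contain $Q_R$. It is holomorphic and bounded. For real $K$ it is $O(e^{-mR})$, by conditioning on the exterior of $Q_R$ and using Eq. (13).

For $K=\bar K+k+ik'$ with $k,k'$ real and $|K-\bar K|<\delta/4$, consider $z\mapsto\Phi(\bar K+k+zk')$ on the half disk $|z|<3$, ${\rm Im}\,z>0$. It is bounded there, and exponentially small on the real diameter. The two-constants theorem at $z=i$ gives, with smaller $m$ and $\delta$,

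$$|\Phi(K)|\le Ce^{-mR}\qquad(|K-\bar K|<\delta).\tag{15}$$

To construct $\psi_R$, join zero to $\bar K$ by the path $\bar K(u)$, $0\le u\le1$, on which $K_0,K_1,t_1,t_2,t_3$ are multiplied by $u$. This path stays in a compact part of $\cal D$, so one $\delta$ serves along all of it. Put $K(u)=\bar K(u)+u(K-\bar K)$.

At zero couplings each block contributes a factor $2^7$ to Eq. (2), for either value of $s_b'$. Therefore

$$F_L=\frac{7L^3}8\ln2+\int_0^1du\sum_\alpha\frac{dK_\alpha(u)}{du}\,\langle S_\alpha\rangle_{K(u)} .$$

Write $S_\alpha$ as the sum over blocks of the translates of a local function $O_\alpha$, and define

$$\psi_R=7\ln2+\int_0^1du\sum_\alpha\frac{dK_\alpha(u)}{du}\,\langle O_\alpha\rangle_{Q_R,+,K(u)} ,$$

with all spins outside $Q_R$ frozen at $+1$. Part (b) now follows from Eq. (15).

For part (c), put $\phi_0=\psi_0$ and $\phi_R=\psi_R-\psi_{R-1}$. A nonempty set $X$ of block spins occurs in at most $(2R+1)^3$ translates of $\phi_R$, and in none if $2R<{\rm diam}\,X$. Each occurrence has a coefficient bounded by $Ce^{-mR}$. The sum of these coefficients thus converges uniformly in $K$ and obeys the stated bound. The same holds for the sum of the constant terms of the $\phi_R$, which is the limit of $K'_0$.

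Eq. (6), with $R$ the integer part of $L/8$, bounds the finite-size errors. Cauchy's formula extends the bounds to all derivatives. A last reduction of $m$ and $\delta$ completes the proof. ∎

The theorem also bears on the truncation of Eq. (3). For real $K$, the conditional average of $S_\beta$ given $S'$ equals

$$\partial F_L/\partial K_\beta=\sum_\alpha T_{\alpha\beta}S'_\alpha .$$

The truncated equations are therefore the normal equations for the least-squares fit of this function by a constant and the retained $S'_\alpha$. Suppose that all lattice sums whose spin products fit into $Q_R$ are retained, with $R\le L/8$. Then $\sum_b\partial\psi_R(\theta_bS')/\partial K_\beta$ is an admissible fit. By Eq. (6) and Cauchy's formula, the root-mean-square error of the best fit is at most $CL^3e^{-mR}$. A range of order $\ln L$ thus makes this error smaller than any given power of $1/L$, even at the critical point.

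Earlier support for analyticity in three-dimensional MCRG came from the absence of visible divergences in second derivatives such as $T_{022}=\partial^2K_0'/\partial K_{nn}^2$ [2]. Throughout $\cal D$, these and all higher derivatives are now known to have finite limits. The domain includes critical points, nonzero magnetic fields, and a part of the coexistence line. Whatever corrections to scaling remain at $K^*$, they are not accompanied by any singularity of the transformation there.

The result concerns a single step. It does not cover the majority rule, the critical point of the pure nearest-neighbor model, or convergence to a fixed point. Extending it to further steps would require control of Eq. (8) for the renormalized Hamiltonian itself, which has infinitely many couplings.
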